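\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}
\title{A Finite Composition-Diamond Lemma for Tensor Products and Graph Products of Free Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We prove a Composition-Diamond lemma with finitely many compositions for tensor products, and more generally graph products, of free algebras. The finite test is always sufficient. It is also necessary if every factor has at least two more generators than there are relations and, for tensor products with a deg-lex order, for almost all sets of long leading words. In a tensor product, the sets which pass the test are described by ordinary Gr\"obner-Shirshov bases of the factors. As an application, for infinite $X$ and $Y$, an ideal of $k\langle X\rangle\otimes k\langle Y\rangle$ with a finite Gr\"obner-Shirshov basis is generated by pure tensors.

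\medskip
\noindent {\bf AMS} Mathematics Subject Classification (2020): 16Z10, 16S10, 16S15, 68Q42

\section{Introduction}

The method of compositions goes back to A. I. Shirshov's paper \cite{s62} of 1962 on Lie algebras. Its form for free associative algebras, the Composition-Diamond lemma (CD-lemma), was stated by L. A. Bokut \cite{b76} and G. Bergman \cite{b78}. Its form for polynomial algebras is due to B. Buchberger \cite{bu65}. In these settings two polynomials have finitely many compositions, so a finite computation decides whether a finite set is a Gr\"obner-Shirshov basis.

This finiteness is lost when commuting and non-commuting generators are mixed. We recall the relevant work.

A. A. Mikhalev and A. A. Zolotykh \cite{MZ} obtained a CD-lemma for $k[X]\otimes k\langle Y\rangle$. C. Hofstadler and T. Verron \cite{HV} later developed signature algorithms for such algebras. Both use infinitely many ``external'' compositions of a pair of polynomials.

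L. A. Bokut, Yuqun Chen and Yongshan Chen \cite{BCC} obtained a CD-lemma for $k\langle X\rangle\otimes k\langle Y\rangle$, which is the theorem we improve. Their compositions also come in infinite families. For instance, if $\bar f^X=\bar g^X$, one has to examine $fc\bar g^Y-\bar f^Ycg$ for every connecting word $c\in Y^*$.

A. Mishra, M. Bermejo Mor\'an and S. Pironio \cite{MBP} use partially commutative algebras in polynomial optimization. They discuss Gr\"obner bases in the covering free algebra, where the commutation relations alone may need an infinite basis.

P. Narendran and F. Otto \cite{NO} found a free partially commutative monoid over which confluence of finite length-reducing systems is undecidable. M. Lohrey \cite{L} extended this to every such monoid which is neither free nor commutative. Hence no effective finite criterion can be valid for all finite sets. Decidable classes of rewriting systems over these monoids are given in \cite{D,L,KL}.

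S. Mimram \cite{Mi}, and F. Bonchi, F. Gadducci, A. Kissinger, P. Soboci\'nski and F. Zanasi \cite{BGKSZ}, represent infinite families of critical pairs of string diagrams by finitely many pairs with holes or formal generators.

We borrow this last idea and replace connecting words by new letters. A finite set $S$ then has finitely many \emph{generic compositions}. The main questions are when this test loses nothing, and which sets pass it. We prove the following.

\begin{enumerate}
\item In any graph product of free algebras $k\langle X_i\rangle$, the generic compositions reduce to zero if and only if $S$ is a Gr\"obner-Shirshov basis and remains one when new generators are added. If $|X_i|\geq|S|+2$ for all $i$, every Gr\"obner-Shirshov basis has this property, whatever the monomial order (Theorem \ref{t1}).

\item In a tensor product with a deg-lex order, the same conclusion holds under a much weaker condition on the leading words (Theorem \ref{t2}). Almost all sets of long words satisfy it, even on two letters (Example \ref{ex2}).

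\item In a tensor product of non-commutative free algebras, the test is equivalent to a condition in which the only compositions are Shirshov's two, taken inside the factors. The factor algebra is then a subdirect product of finitely many explicit tensor products (Theorem \ref{t2}). For two factors, $S$ can be replaced by a set of pure tensors (Theorem \ref{t4}).
\end{enumerate}

Theorem \ref{t1} contains the CD-lemma of \cite{BCC}. The description of overlaps by Levi's lemma is customary in trace rewriting \cite{D,L}. The proof of the third result uses W. S. Martindale's extended centroid \cite{Ma}.

\section{Preliminaries}

Let $k$ be a field, $\Gamma$ a graph without loops on $V=\{1,\dots,n\}$, and $X_1,\dots,X_n$ disjoint non-empty sets. Note that a vertex is non-adjacent to itself. Let $N$ be the monoid generated by $\bigcup X_i$ with the relations $xy=yx$ for $x\in X_i$, $y\in X_j$ and $i,j$ adjacent. Its elements are called words, and $v$ is a subword of $u$ if $u\in NvN$. The algebra $kN$ is the \emph{graph product} of the $k\langle X_i\rangle$. For complete $\Gamma$ it is $k\langle X_1\rangle\otimes\dots\otimes k\langle X_n\rangle$. Every finitely generated free partially commutative algebra is a graph product.

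The \emph{component} $u^{(i)}\in X_i^*$ of $u\in N$ is obtained by deleting the letters outside $X_i$. For non-adjacent $i,j$, define $\pi_{ij}(u)\in(X_i\cup X_j)^*$ in the same way. Put $\supp(u)=\{i\mid u^{(i)}\neq1\}$. For $E,F\subseteq V$, write $E\perp F$ if each vertex of $E$ is adjacent to each vertex of $F$. Write $u\perp v$ if $\supp(u)\perp\supp(v)$. A vertex $i$, and its letter, are \emph{central} if $|X_i|=1$ and $i$ is adjacent to all other vertices.

In a string of letters, a \emph{chain} is an increasing sequence of positions in which consecutive members carry letters of non-adjacent vertices. A set $P$ of positions is \emph{convex} if every chain with both ends in $P$ lies in $P$. The following facts are standard, see \cite{DR}.

\begin{lemma}\label{trace}
\begin{enumerate}
\item[(1)] A word $u$ is determined by the $\pi_{ij}(u)$ with $i,j$ non-adjacent.
\item[(2)] (Levi's lemma) If $u_1u_2u_3=v_1v_2v_3$, there are words $r_{ij}$ such that $u_i=r_{i1}r_{i2}r_{i3}$, $v_j=r_{1j}r_{2j}r_{3j}$, and $r_{ij}\perp r_{i'j'}$ whenever $i<i'$ and $j>j'$.
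\item[(3)] Fix a string representing $u$. The subwords of $u$ are exactly the words represented by its convex sets of positions.
\end{enumerate}
\end{lemma}

A \emph{monomial order} is a well order on $N$ such that $u<v$ implies $aub<avb$. One exists: compare lengths, and then the $\pi_{ij}(u)$ one after another by deg-lex. If $N'\supseteq N$ is obtained by adding letters or vertices, a monomial order has a \emph{standard extension} to $N'$: compare the numbers of new letters, then the words left after deleting the new letters, and then use any monomial order on $N'$.

Fix a monomial order and denote the leading word of $f\neq0$ by $\bar f$. For $S\subseteq kN$, let $Id(S)$ be the ideal generated by $S$, and $Irr(S)$ the set of words with no subword $\bar s$, $0\neq s\in S$. For an ideal $I$, the set $Irr(I)$ is a linear basis of $kN/I$.

Let $S$ be monic. Linear combinations of $Irr(S)$ are called \emph{irreducible}. A \emph{reduction} replaces $h$ by $h-\alpha asb$, where $s\in S$ and $\alpha\neq0$ is the coefficient of $a\bar sb$ in $h$. Every sequence of reductions is finite. An irreducible polynomial reached from $h$ is a \emph{remainder} of $h$. We say that $h$ is \emph{trivial modulo} $(S,w)$ if it is a linear combination of elements $asb$ with $s\in S$, $a,b\in N$ and $a\bar sb<w$.

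\begin{lemma}\label{cd}
(\cite{s62,b76,b78}) For a monic set $T\subset k\langle X\rangle$, we have $Irr(T)=Irr(Id(T))$ if and only if, for all $f,g\in T$, the compositions $fb-ag$ ($w=\bar fb=a\bar g$, $|a|<|\bar f|$) and $f-agb$ ($w=\bar f=a\bar gb$) are trivial modulo $(T,w)$. Such a $T$ is called a Gr\"obner-Shirshov basis in $k\langle X\rangle$.
\end{lemma}

\begin{lemma}\label{mart}
(\cite{Ma}, \cite[Section 2.3]{BMM}) A prime unital $k$-algebra $R$ has an overring containing a central field $Z\supseteq k$, the extended centroid, with the following properties.
\begin{enumerate}
\item[(1)] For each $\lambda\in Z$ there is a non-zero ideal $W$ of $R$ with $\lambda W\subseteq R$.
\item[(2)] If $a_j,b_j\in R$, the $a_j$ are linearly independent over $Z$, and $\sum a_jxb_j=0$ for all $x\in R$, then all $b_j=0$.
\end{enumerate}
\end{lemma}

\section{Finite Composition-Diamond Lemma for Graph Products}

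Let $f,g\in kN$ be monic, possibly equal. An \emph{overlap} of $f$ and $g$ is a pair of factorizations
$$
\bar f=ptq,\qquad \bar g=p'tq',\qquad p\perp p',\quad q\perp q',
$$
in which any factor may be empty. There are finitely many overlaps.

\medskip
$1.$ Compositions

Given an overlap, let $c,d$ be words without central letters such that
\begin{equation}\label{e1}
c\perp ptq',\qquad d\perp p'tq,\qquad c\perp d.
\end{equation}
Then $p'c\bar fdq'=pd\bar gcq$. Denote this word by $w$. The corresponding \emph{composition} is
\begin{equation}\label{e2}
(f,g)_w=p'cfdq'-pdgcq.
\end{equation}
A monic set $S$ is a \emph{Gr\"obner-Shirshov basis} in $kN$ if each composition $(f,g)_w$ with $f,g\in S$ is trivial modulo $(S,w)$.

\medskip
$2.$ Generic compositions

Call a non-empty set $C$ of non-central vertices \emph{connected} if it is connected in the complement of $\Gamma$. For each connected $C$, add a new vertex $C$ with a single letter $z_C$. It is adjacent to $i\in V$ if $C\perp\{i\}$, and to a new vertex $D$ if $C\perp D$. Let $\hat N$ be the resulting monoid. For a set $E$ of non-central vertices, let $z_E$ be the product of the $z_C$ over the connected components $C$ of $E$, with $z_\emptyset=1$.

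A \emph{generic composition} is a polynomial (\ref{e2}) in $k\hat N$ with $c=z_E$ and $d=z_F$ satisfying (\ref{e1}). A finite set has finitely many generic compositions. Reductions by $S$ are performed in $k\hat N$ as in $kN$. They do not depend on how the order is extended.

A \emph{specialization} is a homomorphism $\sigma:k\hat N\to kN$ which fixes $N$ and sends each $z_C$ to a word with support in $C$. These words can be prescribed freely. Taking $E=\supp(c)$ and $F=\supp(d)$, we see that each composition is a specialization of a generic one.

A \emph{type} is a family $\tau$ of connected sets with $C\perp D$ for distinct $C,D\in\tau$. A word has type $\tau$ if it contains each $z_C$, $C\in\tau$, once and contains no other new letter. Let $K_\tau$ be the space of linear combinations $h$ of words of type $\tau$ such that $\sigma(h)\in Id(S)$ for all specializations $\sigma$. Each generic composition lies in some $K_\tau$, and $K_\tau$ is closed under reductions.

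\begin{lemma}\label{l1}
Let $S$ be a Gr\"obner-Shirshov basis in $kN$, $s_1,s_2\in S$ and $w=a_1\bar s_1b_1=a_2\bar s_2b_2$. Then $a_1s_1b_1-a_2s_2b_2$ is trivial modulo $(S,w)$.
\end{lemma}

\textbf{Proof: }Apply Lemma \ref{trace}(2) and write
$$
(r_{ij})=\begin{pmatrix}a&p'&c\\ p&t&q\\ d&q'&b\end{pmatrix}.
$$
This gives an overlap of $s_1,s_2$, the conditions (\ref{e1}), and
$$
a_1s_1b_1-a_2s_2b_2=a(p'cs_1dq'-pds_2cq)b.
$$
Move the central letters of $c$ and $d$ into $a$. The right side becomes $a(s_1,s_2)_{w_1}b$ with $aw_1b=w$. \ \ $\square$

\medskip
We now introduce the conditions on leading words. Put
$$
L_i=\{\bar s^{(i)}\mid s\in S\}\setminus\{1\}.
$$
Let $L$ be a set of non-empty words in a free monoid $X^*$. A word $e$ \emph{separates} $u$ from $v$ if every occurrence of a word of $L$ in $uev$ lies inside $u$ or inside $v$. A word is \emph{$m$-aperiodic} if it is longer than $m$ and has no period $\leq m$. We call $L$ \emph{weakly separable} if, for all $m$ and all $u,v\in X^*$, some $m$-aperiodic word separates $u$ from $v$. We call $L$ \emph{separable} if this word can be chosen to depend on $m$ only.

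\begin{lemma}\label{l2}
If two letters of $X$ do not occur in $L$, or if $L$ is finite and $|X|\geq|L|+2$, then $L$ is separable.
\end{lemma}

\textbf{Proof: }For letters $a\neq b$ and $r>m$, the word $a^rb^r$ is $m$-aperiodic. This settles the first case, so in the second we may assume that $X$ is finite.

Let $G$ be the set of letters which end no word of $L$, and $H$ the set of those which begin none. Then $|G|,|H|\geq2$. We claim that there are distinct $a\in G$ and $b\in H$ such that no word of $L$ begins with $a$ and ends with $b$. If $G\cap H\neq\emptyset$, take $a\in G\cap H$ and $b\in H\setminus\{a\}$. If $G\cap H=\emptyset$ and the claim fails, then $L$ contains $|G||H|$ words having only $|G|$ different first letters. Counting first letters gives $|X|-|H|\leq|L|-|G||H|+|G|$. Hence $|X|\leq|L|$, a contradiction.

Let $r$ exceed $m$ and the lengths of the words of $L$. Suppose that an occurrence of a word of $L$ in $ua^rb^rv$ meets $a^r$. It cannot end with $a$, so it ends inside $b^r$ and begins inside $a^r$. This contradicts the choice of $a,b$. By symmetry, no occurrence meets $b^r$. \ \ $\square$

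\begin{lemma}\label{l3}
Suppose that $L_i$ is separable for every non-central $i$. If $h\neq0$ is an irreducible linear combination of words of type $\tau$, then some specialization of $h$ is non-zero and irreducible.
\end{lemma}

\textbf{Proof: }Let $m$ bound the lengths of the words of $h$. For non-central $i$, choose an $m$-aperiodic $e_i\in X_i^*$ which separates any two words, and put
$$
\sigma(z_C)=\Big(\prod_{i\in C}e_i\Big)^{|C|}.
$$
Let $U$ be a word of type $\tau$ and length $\leq m$. Fix a string for $U$ and the resulting string for $\sigma(U)$. Call the letters coming from the $z_C$ \emph{inserted}.

\emph{Step 1. $\sigma(U)$ determines $U$.} If $i\in C\in\tau$, then $\sigma(U)^{(i)}=ue_i^{|C|}v$ with $|u|\leq m$. Two different such expressions would give $e_i$ a period $\leq m$. So $\sigma(U)$ determines which letters of each component are inserted.

For non-adjacent $i,j\in V$, deleting them from $\pi_{ij}(\sigma(U))$ gives $\pi_{ij}(U)$. If $j\in V$ is non-adjacent to $C\in\tau$, choose $i\in C$ non-adjacent to $j$. A letter of $X_j$ in $U$ precedes $z_C$ exactly when it precedes the first inserted letter of $X_i$ in $\pi_{ij}(\sigma(U))$. This gives $\pi_{jC}(U)$. The remaining projections depend only on $\tau$ and the $U^{(j)}$. Now use Lemma \ref{trace}(1).

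\emph{Step 2. If $\sigma(U)$ is reducible, so is $U$.} Let a convex set $P$ of positions of $\sigma(U)$ represent $\bar s$, $s\in S$. Its positions with letters in $X_i$ form an occurrence of $\bar s^{(i)}$ in $\sigma(U)^{(i)}$. By the choice of $e_i$, none of them is inserted. Thus $P$ is a set of positions of $U$, and it suffices to show that it is convex there.

Take a chain of $U$ with both ends in $P$. If it passes through $z_C$, the two neighbouring members carry old letters, since the vertices in $\tau$ are pairwise adjacent. Let their vertices be $j$ and $j'$. As $C$ is connected, there are distinct $i_1,\dots,i_r\in C$ such that consecutive members of $j,i_1,\dots,i_r,j'$ are non-adjacent. Replace $z_C$ in the chain by $r$ inserted letters, taking the $l$-th from $e_{i_l}$ in the $l$-th copy of $\prod_{i\in C}e_i$.

Doing this for each new letter gives a chain of $\sigma(U)$ with both ends in $P$, which must lie in $P$. Hence the original chain has no new letter and lies in $P$.

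By Step 1, $\sigma(h)\neq0$. By Step 2, it is irreducible. \ \ $\square$

\medskip
Call $S$ \emph{stable} if it is a Gr\"obner-Shirshov basis in $kN'$ whenever $N'$ is obtained by adding letters (possibly none) to the non-central alphabets, for every monomial order extending the given one.

\begin{theorem}\label{t1}
(Finite Composition-Diamond lemma for graph products) Let $<$ be a monomial order on $N$ and $S\subset kN$ a monic set. Consider the statements:
\begin{enumerate}
\item[(1)] $S$ is a Gr\"obner-Shirshov basis in $kN$.
\item[(2)] The leading word of each non-zero element of $Id(S)$ has a subword $\bar s$, $s\in S$.
\item[(3)] $Irr(S)$ is a linear basis of $kN/Id(S)$.
\item[(4)] Each generic composition of elements of $S$ can be reduced to zero.
\item[(5)] $S$ is stable.
\end{enumerate}
Then $(5)\Leftrightarrow(4)\Rightarrow(1)\Leftrightarrow(2)\Leftrightarrow(3)$, and under (4) every remainder of every generic composition is zero.

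All five statements are equivalent if $L_i$ is separable for every non-central $i$. In particular, this is so if $L_i$ is finite and $|X_i|\geq|L_i|+2$ for every non-central $i$.
\end{theorem}

\textbf{Proof: }$(1)\Rightarrow(2)$. Write $0\neq h\in Id(S)$ as $\sum\alpha_ja_js_jb_j$ with $w=\max a_j\bar s_jb_j$ least possible, and then with the fewest terms attaining $w$. If two terms attained $w$, Lemma \ref{l1} would merge them at the cost of lower terms. So only one does, and $\bar h=w$.

$(2)\Rightarrow(3)$. Statement (2) says that $Irr(S)=Irr(Id(S))$.

$(3)\Rightarrow(1)$. A remainder of $(f,g)_w$ is irreducible and lies in $Id(S)$, so it is zero. All words reduced on the way are less than $w$.

$(4)\Rightarrow(1)$. Write $(f,g)_w=\sigma(h)$ with $h$ a generic composition. Every word $U$ of $h$ satisfies $\sigma(U)<w$. Reductions preserve this property, since $u<\bar s$ implies $\sigma(aub)<\sigma(a\bar sb)$. Therefore $h=\sum\alpha_ja_js_jb_j$ with $\sigma(a_j)\bar s_j\sigma(b_j)<w$. Applying $\sigma$ shows that $(f,g)_w$ is trivial.

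$(4)\Rightarrow(5)$. Adding letters to non-central alphabets changes neither the generic compositions nor their reductions. Apply the previous implication in $kN'$.

$(2)\Rightarrow(4)$ in the separable case. Any remainder $h$ of a generic composition lies in some $K_\tau$. If $h\neq0$, Lemma \ref{l3} gives a non-zero irreducible element of $Id(S)$, contrary to (2).

$(5)\Rightarrow(4)$. Add two letters to each non-central alphabet. By Lemma \ref{l2} we are in the separable case, so every remainder of every generic composition is zero. \ \ $\square$

\medskip
\noindent{\bf Remark}: Let $\Gamma$ be complete. Suppose that in every component of $w$ the occurrences of $\bar f$ and $\bar g$ stand one after the other, as $\bar f^{(i)}d^{(i)}\bar g^{(i)}$ or $\bar g^{(i)}c^{(i)}\bar f^{(i)}$. Substitution into these places is a bilinear map $\beta$, and
$$
(f,g)_w=\beta(f,\bar g)-\beta(\bar f,g)=\beta(f-\bar f,g)-\beta(f,g-\bar g)
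$$
is trivial. Such compositions may be omitted in (1) and (4). For $n=2$ the others are among those listed in \cite{BCC}, so $(1)\Leftrightarrow(2)\Leftrightarrow(3)$ gives the main theorem of that paper.

\section{Finite Composition-Diamond Lemma for Tensor Products}

In this section $\Gamma$ is complete. Then $v$ is a subword of $u$ if and only if each $v^{(i)}$ is a subword of $u^{(i)}$. Connected sets are single vertices, so $\hat N$ is obtained by adding one letter $z_i$ to each non-central $X_i$. A type is a set of non-central vertices.

Order each $X_i^*$ by deg-lex. By a \emph{deg-lex order} on $N$ we mean the lexicographic order on the tuples $(u^{(1)},\dots,u^{(n)})$, or that on the tuples $(|u|,u^{(1)},\dots,u^{(n)})$.

\begin{lemma}\label{l4}
Let $S$ be a Gr\"obner-Shirshov basis for a deg-lex order, and let $L_i$ be weakly separable for every non-central $i$. Then no $K_\tau$ contains a non-zero irreducible element.
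\end{lemma}

\textbf{Proof: }Extend the order to a deg-lex order of the same kind on $\hat N$. We use induction on $|\tau|$. The case $\tau=\emptyset$ is Theorem \ref{t1}(2). Fix $i\in\tau$ and put $z=z_i$. For $c\in X_i^*$, the substitution $z\mapsto cz$ preserves $K_\tau$, and $z\mapsto c$ maps $K_\tau$ into $K_{\tau\setminus\{i\}}$.

For a word $U$ of type $\tau$, write $U^{(i)}=\lambda z\rho$ and call $\lambda,\rho$ its \emph{left} and \emph{right parts}. Its \emph{head} is $(U^{(1)},\dots,U^{(i-1)},|U^{(i)}|)$, preceded by $|U|$ for the second kind of order. Heads are compared lexicographically. A word with a smaller head is smaller, and both substitutions preserve the comparison of heads. The \emph{top words} of a polynomial are those with the greatest head. The definition of the order gives the following.

\smallskip
$(*)$ If $U=a\bar sb$ is replaced by $aub$, where $u$ is a lower word of $s$, then either the head decreases, or the head and the length of the left part are unchanged and the left part does not increase.

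\smallskip
For $u,v\in X_i^*$, write $u\ll v$ if $u=rxu'$ and $v=ryv'$ with letters $x<y$. This is a strict partial order, and $u\ll v$ implies $uu''\ll vv''$ for all $u'',v''$. Two words are incomparable exactly when one is a prefix of the other.

Let $\Lambda(h)$ be the set of $\ll$-maximal left parts of top words of $h$. Its members are prefixes of its longest member $u$, and all other left parts of top words are $\ll u$. Let $\delta(h)$ be the difference between the greatest and least lengths in $\Lambda(h)$.

Suppose that $K_\tau$ has non-zero irreducible elements. Choose one, $h$, with $\delta=\delta(h)$ least, and let $u$ be the longest word in $\Lambda(h)$.

\emph{Step 1.} Let $c$ be a $\delta$-aperiodic word separating $u$ from $1$. Substitute $z\mapsto cz$ in $h$, and let $h'\in K_\tau$ be a remainder of the result.

The top words of $h$ with left part $u$ stay irreducible under the substitution, since no new word of $L_i$ appears in them. By $(*)$, a word with the greatest head which descends from any other word of $h$ has a left part $\lambda$ satisfying
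$$
\lambda\ll uc\qquad\mbox{or}\qquad|uc|-\delta\leq|\lambda|<|uc|.
$$
So the top words with left part $uc$ are not cancelled, and $h'\neq0$. Moreover, the lengths in $\Lambda(h')$ lie between $|uc|-\delta$ and $|uc|$, and only $uc$ can have length $|uc|$. Since $\delta(h')\geq\delta$, we get $uc\in\Lambda(h')$. Thus $\Lambda(h')=\{u_1,\dots,u_l\}$ consists of prefixes of $uc$. Each of them has $u$ as a prefix, because $|c|>\delta$.

\emph{Step 2.} Let $e$ be a $\delta$-aperiodic word separating $uc$ from $1$, and write $uce=u_j\omega_j$. If one $\omega_j$ were a proper prefix of another, it would also be a suffix of it. The longer word would then have a period $\leq\delta$, and so would its suffix $e$. Hence the $\omega_j$ are linearly ordered by $\ll$. Number them so that $\omega_1$ is the least. Then
$$
u_j\omega_1\ll u_j\omega_j=u_1\omega_1\qquad(j\neq1).
$$
Any other left part $\lambda$ of a top word of $h'$ satisfies $\lambda\ll uc$, so $\lambda\omega_1\ll u_1\omega_1$ as well.

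Let $v$ be the greatest right part of a top word of $h'$ with left part $u_1$, and let $e'$ separate $uce$ from $v$. Substituting $z\mapsto\omega_1e'$ in $h'$ gives $h''\in K_{\tau\setminus\{i\}}$. The top words with $i$-th component $u_1zv$ have distinct images, and these exceed the images of all other words. So $h''\neq0$, and its leading word is obtained from an irreducible word by changing the component $u_1zv$ to $ucee'v$.

A word of $L_i$ occurring in $ucee'v$ occurs in $u$ or in $v$, and hence in $u_1zv$. So the leading word of $h''$ is irreducible. A remainder of $h''$ is therefore non-zero, contrary to the induction hypothesis. \ \ $\square$

\medskip
For the rest of this section, $S$ is finite and $|X_i|\geq2$ for all $i$.

A \emph{box} is a non-empty subset of $Irr(S)$ of the form $B=P_1\cdots P_n$ with $P_i\subseteq X_i^*$. Let $\chi:S\to V$ be a map with $\bar s^{(\chi(s))}\neq1$ for all $s$. It defines a box $B_\chi$, in which $P_i$ consists of the words with no subword $\bar s^{(i)}$, $\chi(s)=i$.

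Every box lies in some $B_\chi$: for each $s$ there must be an $i$ such that no word of $P_i$ contains $\bar s^{(i)}$. So the \emph{maximal boxes} are the maximal members of the finite family $\{B_\chi\}$, and they cover $Irr(S)$. We have $B_\chi\subseteq B_\psi$ exactly when, in each component, every word forbidden by $\psi$ contains one forbidden by $\chi$. Hence the maximal boxes can be computed, and they are given by the same maps $\chi$ after letters are added.

\begin{lemma}\label{l5}
If $I_i$ is an ideal of $k\langle X_i\rangle$ and $I=Id(I_1\cup\dots\cup I_n)\subseteq kN$, then $Irr(I)=Irr(I_1)\cdots Irr(I_n)$, where $Irr(I_i)$ is taken in $X_i^*$.
\end{lemma}

\textbf{Proof: }The left side is contained in the right side, and both are bases of $kN/I=\bigotimes k\langle X_i\rangle/I_i$. \ \ $\square$

\begin{lemma}\label{l6}
Let $S$ be stable and $B=P_1\cdots P_n$ a maximal box. Then there are ideals $I_i$ of $k\langle X_i\rangle$ such that $Irr(I_i)=P_i$ and $S\subseteq Id(I_1\cup\dots\cup I_n)$.
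\end{lemma}

\textbf{Proof: }Add infinitely many letters to each $X_i$, obtaining $X_i'$ and $N'$, and use a standard extension of the order. Let $A=kN'/Id(S)$, let $B'$ be the maximal box of $N'$ corresponding to $B$, and let $t$ be the number of maximal boxes. The irreducible words form a basis of $A$. For $0\neq a\in A$, let $\bar a$ be the leading word of $a$ in this basis.

Below, $y$ denotes a word $y_1\cdots y_n$ with $y_i\in X_i'\setminus X_i$. Each maximal box is closed under $(u,v)\mapsto uyv$. Hence, for non-zero $a,b\in A$:

\smallskip
$(**)$ All words of $ayb$ are $\leq\bar ay\bar b$. If $\bar a$ and $\bar b$ lie in a common maximal box, then $ayb\neq0$ and $\overline{ayb}=\bar ay\bar b$.

\smallskip
\emph{Step 1. A prime ideal attached to $B$.} By $(**)$, $aya\neq0$ for $a\neq0$, so $A$ is semiprime. Thus two ideals of $A$ have zero product exactly when they have zero intersection. By $(**)$ again, $A$ contains no direct sum of $t+1$ non-zero ideals. Take a direct sum $M_1\oplus\dots\oplus M_l$ of non-zero ideals with $l$ greatest, and let $Q_j$ be the annihilator of $M_j$. Then $M_j\cap Q_j=0$. The maximality of $l$ shows that $\bigcap Q_j=0$, and that any two non-zero ideals of $A$ inside $M_j$ have non-zero intersection.

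Each $Q_j$ is prime. Indeed, if ideals $W_1,W_2$ are not contained in $Q_j$, then $W=W_1\cap W_2\cap M_j\neq0$, and $0\neq W^2\subseteq W_1W_2\cap M_j$.

Let $\tilde Q_j$ be the preimage of $Q_j$ in $kN'$. If each $\tilde Q_j$ contained an $h_j$ with $\bar h_j\in B'$, then $h_1yh_2y\cdots yh_l\in Id(S)$ would have its leading word in $B'$. This is impossible. So we can fix $j$ with $B'\subseteq Irr(\tilde Q_j)$. Put $\tilde Q=\tilde Q_j$, $R=A/Q_j$ and $M=M_j$. We regard $M$ as an ideal both of $A$ and of the prime algebra $R$.

\emph{Step 2. The extended centroid $Z$ of $R$ is $k$.} Let $H\subseteq Z$ be a $k$-subspace of finite dimension $d$. By Lemma \ref{mart}(1) and primeness, $HW\subseteq R$ for some non-zero ideal $W$. Choose $0\neq a\in WM$. Then $Ha$ is a $d$-dimensional subspace of $M$. Choose a basis $a_r=\lambda_ra$ ($\lambda_r\in H$) with $\bar a_1<\dots<\bar a_d$, and choose $y$ with no letter occurring in these words.

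We have $a_rya_{r'}=a_{r'}ya_r$ in $R$. Both sides lie in $M$, so this also holds in $A$. If $\bar a_r$ and $\bar a_{r'}$ lie in a common maximal box, then $(**)$ gives $\bar a_ry\bar a_{r'}=\bar a_{r'}y\bar a_r$, whence $r=r'$. So $d\leq t$, and $Z$ is finite-dimensional over $k$.

Now take $H=Z$. The $\lambda_1\lambda_r$ form a basis of $Z$, so $a_dya_d=\lambda_d^2aya$ is a $k$-linear combination of the $a_1ya_r$. This is again an equality in $M$. By $(**)$, $\bar a_dy\bar a_d\leq\bar a_1y\bar a_d$. Therefore $d=1$.

\emph{Step 3. $R$ is a tensor product.} Let $R_i$ be the image of $k\langle X_i'\rangle$ in $R$, and $R^i$ the product of the $R_j$ with $j\neq i$. Suppose that $\sum a_rb_r=0$, where $b_r\in R^i$ and the $a_r\in R_i$ are linearly independent over $k$. For $x\in R_i$ and $x'\in R^i$,
$$
\sum a_rxx'b_r=x'\Big(\sum a_rb_r\Big)x=0.
$$
The products $xx'$ span $R$, so all $b_r=0$ by Step 2 and Lemma \ref{mart}(2). Thus $R_i\otimes R^i\to R$ is injective for each $i$. Splitting off one factor at a time, we get $R=R_1\otimes\dots\otimes R_n$. In other words, $\tilde Q$ is generated by the ideals $I_i'=\tilde Q\cap k\langle X_i'\rangle$.

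By Lemma \ref{l5}, $Irr(\tilde Q)=\prod Irr(I_i')$. This is a box containing $B'$, so it equals $B'$. Put $I_i=I_i'\cap k\langle X_i\rangle$. In a standard extension, a polynomial whose leading word has no new letter has no new letter at all. Hence $Irr(I_i)=P_i$. Finally, $\bigotimes k\langle X_i\rangle/I_i$ embeds in $R$, so $S$ vanishes in it. \ \ $\square$

\medskip
These ideals can be read off from $S$. For $s=\sum\alpha_uu\in S$, put
$$
s_{[i]}=\sum\alpha_uu^{(i)},\quad\mbox{summed over the $u$ with $u^{(j)}=\bar s^{(j)}$ for all $j\neq i$}.
$$
This is a monic element of $k\langle X_i\rangle$ with leading word $\bar s^{(i)}$. For a maximal box $B=P_1\cdots P_n$, put
$$
T_i(B)=\{s_{[i]}\mid s\in S,\ \bar s^{(j)}\in P_j\mbox{ for all }j\neq i\},\qquad
A_B=\bigotimes_{i=1}^nk\langle X_i\,|\,T_i(B)\rangle.
$$
Each $P_j$ is closed under taking subwords. So $u\in X_i^*$ lies in $Irr(T_i(B))$ exactly when $u\prod_{j\neq i}P_j\subseteq Irr(S)$. By the maximality of $B$,
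\begin{equation}\label{e3}
Irr(T_i(B))=P_i.
\end{equation}

We say that $S$ has \emph{irreducible tails} if each $s-\bar s$ is irreducible. This costs no generality. Replacing each $s-\bar s$ by a remainder preserves the leading words and, by induction on $\bar s$, the ideal. So it preserves statements (1)--(5).

\begin{theorem}\label{t2}
(Finite Composition-Diamond lemma for tensor products) Let $|X_i|\geq2$ for all $i$, let $<$ be any monomial order, and let $S\subset k\langle X_1\rangle\otimes\dots\otimes k\langle X_n\rangle$ be a finite monic set with irreducible tails. Then statements (4) and (5) of Theorem \ref{t1} are equivalent to:
\begin{enumerate}
\item[(6)] For every maximal box $B$, each $T_i(B)$ is a Gr\"obner-Shirshov basis in $k\langle X_i\rangle$, and each $s\in S$ vanishes in $A_B$.
\end{enumerate}
If they hold, then $kN/Id(S)$ is a subdirect product of the algebras $A_B$, and
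\begin{equation}\label{e4}
u^{(i)}\leq\bar s^{(i)}\quad\mbox{for all $i$, all $s\in S$ and all words $u$ of $s$.}
\end{equation}
Moreover, all of (1)--(6) are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] every $L_i$ is separable, for example $|X_i|\geq|S|+2$ for all $i$;
\item[(b)] $<$ is a deg-lex order and every $L_i$ is weakly separable.
\end{enumerate}
\end{theorem}

\textbf{Proof: }$(6)\Rightarrow(5)$. Let $I$ be the kernel of $kN\to\prod_BA_B$, so that $Id(S)\subseteq I$. By Lemmas \ref{cd} and \ref{l5} and by (\ref{e3}), the leading word of a non-zero element of $I$ lies in no maximal box. So it is reducible, which proves (2). It also follows that any remainder of an element of $I$ is zero. Hence $I=Id(S)$, which is the subdirect decomposition. Statement (6) persists when letters are added, so $S$ is stable.

$(5)\Rightarrow(6)$. For a maximal box $B$, take the ideals $I_i$ of Lemma \ref{l6}. For $p\in P_i$ and $f\in k\langle X_i\rangle$, let $\varphi_{i,p}(f)$ be the coefficient of $p$ in $f+I_i$ with respect to the basis $P_i$. Then
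$$
\varphi_{i,p}(I_i)=0,\qquad\varphi_{i,p}(p)=1,\qquad\varphi_{i,p}(v)=0\ \mbox{ for words }v<p.
$$

Suppose that (\ref{e4}) fails for $s$, and let $u$ be the greatest word of $s$ violating it. Since $u\neq\bar s$, it is irreducible and lies in a maximal box. For this box, the functional $\varphi=\bigotimes_i\varphi_{i,u^{(i)}}$ vanishes on $s$. If $v$ is a word of $s$ with $\varphi(v)\neq0$, then $v^{(i)}\geq u^{(i)}$ for all $i$. Thus $v$ also violates (\ref{e4}) and $v\geq u$, so $v=u$. Therefore $\varphi(s)$ is the coefficient of $u$ in $s$, a contradiction. This proves (\ref{e4}).

Now let $B$ be any maximal box, and let $\bar s^{(j)}\in P_j$ for all $j\neq i$. Apply $\varphi_{j,\bar s^{(j)}}$ in each factor $j\neq i$ and the identity in the factor $i$. This map sends $Id(I_1\cup\dots\cup I_n)$ into $I_i$. By (\ref{e4}), it sends $s$ to $s_{[i]}$. Hence $T_i(B)\subseteq I_i$. By (\ref{e3}), $Irr(T_i(B))=Irr(I_i)$, so $T_i(B)$ is a Gr\"obner-Shirshov basis generating $I_i$. Consequently $S$ vanishes in $A_B$.

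Case (a) now follows from Theorem \ref{t1}. In case (b), Lemma \ref{l4} gives $(1)\Rightarrow(4)$. \ \ $\square$

\medskip
\noindent{\bf Remark}: Lemma \ref{l4} allows central factors and infinite $S$. So the equivalence of (1)--(5) in case (b) also holds for $k[X]\otimes k\langle Y\rangle$ with $X$ finite, the condition being imposed on the $Y$-components only.

\section{Applications}

The first two examples concern the hypotheses of Theorems \ref{t1} and \ref{t2}.

\begin{example}\label{ex1}
The bound $|X_i|\geq|L_i|+2$ in Theorem \ref{t1} cannot be lowered, even in one factor. Take the tensor product with $X_1=\{x,x',x''\}$ and $X_2=\{a,b_1,\dots,b_m\}$, $m\geq1$, and a deg-lex order. Then $S=\{x-a,b_1,\dots,b_m\}$ is a Gr\"obner-Shirshov basis which is not stable. Here $|X_1|=|L_1|+2$ and $|X_2|=|L_2|+1$.
\end{example}

\textbf{Proof: }The factor algebra is $k\langle x',x''\rangle\otimes k[a]$, so (3) holds. The generic composition $z_2(x-a)-(x-a)z_2=az_2-z_2a$ is non-zero and irreducible. \ \ $\square$

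\begin{example}\label{ex2}
Let $2\leq|X|<\infty$, and let $L$ consist of $m\leq2^{\ell/5}$ words of length $\ell$, chosen independently and uniformly. Then $L$ is weakly separable with probability tending to $1$ as $\ell\to\infty$.
\end{example}

\textbf{Proof: }With probability at least $1-(m\ell)^22^{-\ell/2}$, no word of length $\lceil\ell/2\rceil$ occurs at two different places in $L$. Fix such an $L$, with $\ell$ so large that $32m\ell\leq2^{\ell/2}$. Fix $u,v$, and choose a word $e$ of length $2\ell$ uniformly.

An occurrence meeting both $u$ and $e$ comes from a factorization $w'w''\in L$, where $w'$ is a suffix of $u$ and $w''\neq1$ is a prefix of $e$. At most one candidate has $|w'|\geq\lceil\ell/2\rceil$, and it is realized with probability at most $1/2$. The same holds at the other end of $e$. These two events depend on different halves of $e$, so they are independent. All other occurrences meeting $e$ have total probability at most $4m\ell2^{-\ell/2}\leq1/8$. So $e$ separates $u$ from $v$ with probability at least $1/8$, and there are at least two such words.

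Choose $e_1,\dots,e_r$ successively, with $e_j$ separating $ue_1\cdots e_{j-1}$ from $v$. This gives at least $2^r$ words $e_1\cdots e_r$ of length $2\ell r$ separating $u$ from $v$. At most $\delta|X|^\delta$ words of a given length have a period $\leq\delta$. So for large $r$ one of our words is $\delta$-aperiodic. \ \ $\square$

\begin{example}\label{ex3}
Let $|X_i|\geq3$ for all $i$. For any monomial order, a single monic polynomial $s$ forms a Gr\"obner-Shirshov basis in $\bigotimes k\langle X_i\rangle$ if and only if $s=f_1\otimes\dots\otimes f_n$, where each $\{f_i\}$ is a Gr\"obner-Shirshov basis in $k\langle X_i\rangle$.
\end{example}

\textbf{Proof: }The tail of $s$ is irreducible, and case (a) of Theorem \ref{t2} applies. There is one maximal box $B_i$ for each $i$ with $\bar s^{(i)}\neq1$. We have $T_i(B_i)=\{s_{[i]}\}$ and $T_j(B_i)=\emptyset$ for $j\neq i$. So the stated form of $s$ implies (6).

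Conversely, assume (6), and write $s=\sum h_vv$, where $h_v\in k\langle X_i\rangle$ and $v$ runs over words in the other factors. Each $h_v$ lies in $Id(s_{[i]})$, and by (\ref{e4}) it has no word greater than $\bar s^{(i)}$. So it is a scalar multiple of $s_{[i]}$. As this holds for all $i$, we get $s=s_{[1]}\otimes\dots\otimes s_{[n]}$. \ \ $\square$

\medskip
We turn to decidability. By \cite{L}, if $N$ is finitely generated and neither free nor commutative, then confluence of finite length-reducing systems over $N$ is undecidable. So the restrictions in the next theorem cannot simply be dropped.

\begin{theorem}\label{t3}
Let the alphabets be finite, and let $k$ and the monomial order be computable. In any graph product it is decidable whether a finite monic set $S$ is stable. It is decidable whether $S$ is a Gr\"obner-Shirshov basis, provided that the $L_i$ of the non-central vertices are separable, or that they are weakly separable, $\Gamma$ is complete and the order is deg-lex.

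In particular, confluence is decidable for length-reducing systems over $N$ with $m$ rules such that $|X_i|\geq m+2$ for all non-central $i$.
\end{theorem}

\textbf{Proof: }Compute one remainder of each generic composition, and use Theorem \ref{t1} and Lemma \ref{l4}. For the last claim, take $k=\mathbb Q$, an order comparing lengths first, and the binomials $u-v$ of the rules $u\to v$. The system terminates, so it is confluent exactly when distinct irreducible words are inequivalent. This is statement (3). \ \ $\square$

\medskip
For two factors, the description in Theorem \ref{t2} has a simple consequence.

\begin{theorem}\label{t4}
Let $|X|,|Y|\geq2$, and let $S$ be a finite stable set in $k\langle X\rangle\otimes k\langle Y\rangle$, for any monomial order. Then $Id(S)$ is generated by a Gr\"obner-Shirshov basis $\{f_s\otimes g_s\mid s\in S\}$ with the same leading words as $S$.

In particular, if $X$ and $Y$ are infinite, every ideal with a finite Gr\"obner-Shirshov basis is generated by finitely many pure tensors.
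\end{theorem}

\textbf{Proof: }We may assume that $S$ has irreducible tails. For a maximal box $B=P_BQ_B$, let $I_B\subseteq k\langle X\rangle$ and $J_B\subseteq k\langle Y\rangle$ be the ideals generated by $T_1(B)$ and $T_2(B)$.

Given maximal boxes $B$ and $B'$, the set $(P_B\cap P_{B'})(Q_B\cup Q_{B'})$ is a box, so it lies in a maximal box $B''$. Then $T_1(B)\cup T_1(B')\subseteq T_1(B'')$. Hence $I_B+I_{B'}\subseteq I_{B''}$, and no element of $I_B+I_{B'}$ has its leading word in $P_B\cap P_{B'}$.

We claim that every word $p\notin P_{B_1}\cup\dots\cup P_{B_m}$ is the leading word of an element of $I_{B_1}\cap\dots\cap I_{B_m}$. This is clear for $m\leq1$. For $m>1$, induction gives monic $f\in\bigcap_{j<m}I_{B_j}$ and $f'\in I_{B_m}$ with leading word $p$. Suppose that $f\neq f'$, and let $u<p$ be the leading word of $f-f'$. Since $f-f'\in I_{B_j}+I_{B_m}$ for each $j<m$, either $u\notin P_{B_m}$, or $u\notin P_{B_j}$ for all $j<m$. In the first case we cancel $u$ by changing $f'$ within $I_{B_m}$. In the second we cancel it by changing $f$, using the induction hypothesis. After finitely many steps $f=f'$, and the claim follows.

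Let $\bar s=pq$ with $p\in X^*$ and $q\in Y^*$. Choose a monic $f_s$ with leading word $p$ lying in every $I_B$ with $p\notin P_B$. Symmetrically, choose a monic $g_s$ with leading word $q$ lying in every $J_B$ with $q\notin Q_B$. No box contains $pq$, so $f_s\otimes g_s$ vanishes in every $A_B$. By Theorem \ref{t2} it lies in $Id(S)$. These elements have the same leading words as $S$, so they reduce every element of $Id(S)$ to zero. This proves the first assertion.

If $X$ and $Y$ are infinite, every finite Gr\"obner-Shirshov basis is stable by Theorem \ref{t1}. \ \ $\square$

\medskip
Theorem \ref{t4} does not extend to three factors.

\begin{example}\label{ex4}
In $k\langle a_0,a_1\rangle\otimes k\langle b_0,b_1\rangle\otimes k\langle c_0,c_1\rangle$, with $a_1>a_0$, $b_1>b_0$ and $c_1>c_0$, the set
$$
S=\{a_1b_0c_0,\ \ a_0b_1c_0,\ \ a_0b_0c_1,\ \ a_1b_1c_1-a_0b_1c_1-a_1b_0c_1-a_1b_1c_0\}
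$$
is stable, but $Id(S)$ is not generated by pure tensors.
\end{example}

\textbf{Proof: }Up to permuting the factors, the maximal boxes are
$$
X_2^*X_3^*,\qquad a_0^*b_0^*c_0^*,\qquad a_0^*b_1^*c_1^*.
$$
The corresponding triples $(T_1,T_2,T_3)$ are
$$
(\{a_0,a_1,a_1-a_0\},\emptyset,\emptyset),\qquad(\{a_1\},\{b_1\},\{c_1\}),\qquad(\{a_1-a_0\},\{b_0\},\{c_0\}).
$$
Each $T_i$ is a Gr\"obner-Shirshov basis, and $S$ vanishes in each $A_B$. So (6) holds.

The ideal is graded by the lengths of the three components, and the homogeneous parts of a pure tensor are pure. If pure tensors generated the ideal, they would therefore span its lowest part, which is the linear span of $S$. This span would contain some $(a_1+\alpha a_0)(b_1+\beta b_0)(c_1+\gamma c_0)$. The coefficients of $a_0b_1c_1$, $a_1b_0c_1$ and $a_1b_1c_0$ give $\alpha=\beta=\gamma=-1$. Then $a_0b_0c_0$ has coefficient $-1$, although it does not occur in $S$. \ \ $\square$

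\end{document}
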